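\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{{\rm U}_{2,1}}
\newcommand{\SU}{{\rm SU}_{2,1}}
\newcommand{\SO}{{\rm SO}_{1,1}}
\newcommand{\SL}{{\rm SL}_3\mathbb C}
\newcommand{\su}{\mathfrak{su}_{2,1}}
\newcommand{\CH}{\mathbb{CH}^{2}_1}
\newcommand{\f}{\mathfrak f}
\newcommand{\id}{\operatorname{id}}
\newcommand{\di}{\operatorname{diag}}
\renewcommand{\d}{\mathrm d}

\begin{document}
\title{A short proof of the Ruh-Vilms type theorem for timelike
Lagrangian surfaces in the indefinite complex hyperbolic two-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
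\pagestyle{plain}

\begin{abstract}
Dorfmeister and Kobayashi showed that three properties of a timelike
Lagrangian surface in $\CH$ are equivalent: minimality, the flatness of a
certain family of connections, and the Lorentz primitive harmonicity of its
normalized Gauss maps.

In this paper we give a short and self-contained proof of their theorem.
It rests on a single comparison of the mixed second derivatives of a horizontal
lift. Neither the Gauss-Codazzi equations nor a list of the eigenspaces of the
underlying automorphism of order $6$ is needed.
\end{abstract}
\maketitle

\section*{Introduction}
By the theorem of Ruh and Vilms \cite{RV}, a surface in $\R^3$ has constant
mean curvature exactly when its Gauss map is harmonic. McIntosh \cite{McIn}
found a counterpart for minimal Lagrangian surfaces in $\mathbb{CP}^2$, where
the Gauss map is a primitive map into a $6$-symmetric space. These surfaces
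belong to one of the five real forms of type $A_2^{(2)}$, see \cite{DFKW}.
Dorfmeister and Kobayashi matched the last of the five with the timelike
minimal Lagrangian surfaces in $\CH$, and their main result
\cite[Theorem 5.7]{DK} is a Ruh-Vilms type theorem for this class.

The proof in \cite{DK} consists of five computations. It determines the mean
curvature vector, and then the Maurer-Cartan form of a coordinate frame, entry
by entry. It derives the Gauss-Codazzi equations, which permit one to integrate
the mean curvature $1$-form and thereby to normalize the frame. It expands the
zero curvature equation again, now with a spectral parameter. Finally, it lists
the six eigenspaces of an automorphism $\hat\sigma$. The related papers
\cite{DKM, DHK}, which treat other target spaces, also begin with the frame
equations and their compatibility conditions. The argument in \cite{McIn} for
$\mathbb{CP}^2$ relies on a theorem of Harvey and Lawson \cite{HL} in one
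direction and on a theorem of Black \cite{Black} in the other.

In this paper we normalize the frame first, by a square root of its
determinant. For this frame the identity $\f_{uv}=\f_{vu}$, where $\f$ is a
horizontal lift, replaces the first three computations
(Lemma \ref{lem:frame}). The fourth reduces to two commutators, by a grading
modulo $3$ (Proposition \ref{prp:curv}). The fifth is unnecessary, because on
$\su$ the map $\hat\sigma$ is complex conjugation followed by conjugation with
a diagonal matrix. The theorem (Theorem \ref{thm:main}) then follows in a few
lines. The rest of the text sets up the objects in its statement and checks that
they are those of \cite{DK}.

The normalized frame, the connections and the Gauss maps are taken from
\cite{DK}, and the tools are classical. Comparing mixed derivatives amounts to
Cartan's first structure equation. The relation between the determinant of a
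Lagrangian frame and the mean curvature, which is reproved along the way, can
be found in \cite{HL}, in \cite[Section 2.1]{HR} and, for indefinite metrics,
in \cite{Dong}. Splitting the Maurer-Cartan equation by a grading is the usual
way to attach flat connections to a primitive map, see \cite{BP} and
\cite[Section 2.4]{DKM}, and the grading modulo $3$ occurs in \cite{McIn}.
Here we apply it before minimality is assumed, so that one formula gives both
directions.

\section{Timelike Lagrangian surfaces and their frames}
In this section we fix the notation, define the normalized frame, and relate
its Maurer-Cartan form to the mean curvature.

\subsection{Horizontal lifts}
Let $\C^3_2$ be $\C^3$, with standard basis $e_1,e_2,e_3$, endowed with the
Hermitian form
\[
 \langle z,w\rangle=z^TP_0\bar w,\qquad
 P_0=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.
\]
We write $\U=\{A\mid A^TP_0\bar A=P_0\}$ and $\SU=\U\cap\SL$. The space $\CH$
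is the quotient of $H^5_3=\{z\mid\langle z,z\rangle=-1\}$ by $S^1$. The
projection $\pi:H^5_3\to\CH$ identifies $T_{\pi(z)}\CH$ with the horizontal
space $\mathcal H_z=\{w\mid\langle w,z\rangle=0\}$, and
$\langle\ ,\ \rangle=g+\sqrt{-1}\,\Omega$ on $\mathcal H_z$ defines the metric
$g$ and the symplectic form $\Omega$. Thus $\pi$ is a pseudo-Riemannian
submersion.

Let $f:M\to\CH$ be a \emph{timelike Lagrangian surface}, that is, an immersion
of a surface such that $f^*g$ is Lorentzian and $f^*\Omega=0$. As in
\cite[Section 5.3]{DK}, we take $M$ connected and simply connected in order to
define the Gauss maps; otherwise one passes to the universal cover.

For a local lift $h$ of $f$ to $H^5_3$, the purely imaginary form
$\langle\d h,h\rangle$ has differential $-2\sqrt{-1}f^*\Omega=0$. Hence it is
locally equal to $\sqrt{-1}\,\d\eta$, and $\f=e^{\sqrt{-1}\eta}h$ satisfies
$\langle\d\f,\f\rangle=0$. Such a \emph{horizontal lift} is unique up to a
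constant in $S^1$, so it continues to a map $\f:M\to H^5_3$.

We label the two null line fields of $M$ once and for all. We use local
coordinates $(u,v)$ in which $\partial_u$ spans the first, $\partial_v$ spans
the second, and $g(f_u,f_v)>0$. Then, with a real function $\omega$,
\begin{equation}\label{eq:gram}
 \langle\f_u,\f_u\rangle=\langle\f_v,\f_v\rangle
 =\langle\f_u,\f\rangle=\langle\f_v,\f\rangle=0,\qquad
 \langle\f_u,\f_v\rangle=e^\omega .
\end{equation}

The mean curvature vector of $f$ is half the trace of the second fundamental
form, that is, the normal part of $e^{-\omega}\nabla_{\partial_v}f_u$. The
surface is \emph{minimal} if this vector vanishes. We denote its horizontal lift
by $\mathfrak H$ and define the \emph{mean curvature $1$-form} by
\[
 L=\ell\,\d u+m\,\d v,\qquad
 \ell=\langle\mathfrak H,\f_u\rangle,\quad m=\langle\mathfrak H,\f_v\rangle .
\]
We need one standard fact about pseudo-Riemannian submersions
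\cite[Chapter 7, Lemma 45]{ON}: if $\tilde X,\tilde Y$ are the horizontal lifts
of vector fields $X,Y$, then the horizontal part of
$\nabla_{\tilde X}\tilde Y$ is the horizontal lift of $\nabla_XY$. Accordingly,
$\nabla_{\partial_v}f_u$ lifts to the orthogonal projection of $\f_{uv}$ to
$\mathcal H_{\f}=\C\f_u\oplus\C\f_v$. By \eqref{eq:gram}, the normal plane of
$f$ lifts to
\[
 N=\sqrt{-1}\,(\R\f_u\oplus\R\f_v).
\]
Therefore $\mathfrak H$ is the orthogonal projection of $e^{-\omega}\f_{uv}$
to $N$.

\subsection{The normalized frame}
By \eqref{eq:gram}, the matrix
$\mathcal F=(e^{-\omega/2}\f_u,e^{-\omega/2}\f_v,\f)$ lies in $\U$. A change of
coordinates multiplies it on the right by a map into
\[
 \SO=\{\di(t,t^{-1},1)\mid t\in\R^\times\},
\]
so $\det\mathcal F:M\to S^1$ is globally defined. Fix $p_0\in M$ and choose the
constant factor in $\f$ such that $\det\mathcal F(p_0)=1$. There is a unique
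smooth function $\mathcal L:M\to\sqrt{-1}\,\R$ with
\begin{equation}\label{eq:angle}
 \det\mathcal F=e^{2\mathcal L},\qquad\mathcal L(p_0)=0.
\end{equation}

\begin{Definition}
Put $a=e^{\omega/2+\mathcal L}$, so that $|a|^2=e^\omega$ and
$a^2=\det(\f_u,\f_v,\f)$. The $\SU$-valued map
\[
 \hat F=(a^{-1}\f_u,\ a^{-1}\f_v,\ \f)
 =\mathcal F\di(e^{-\mathcal L},e^{-\mathcal L},1)
\]
is called the \emph{normalized frame} of $f$.
\end{Definition}

\begin{Lemma}\label{lem:frame}
There are a real $1$-form $\kappa$ and purely imaginary $1$-forms
$\beta,\gamma$ such that
\begin{equation}\label{eq:alpha}
 \alpha:=\hat F^{-1}\d\hat F=
 \begin{pmatrix}
 \kappa&\beta&a\,\d u\\
 \gamma&-\kappa&a\,\d v\\
 \bar a\,\d v&\bar a\,\d u&0
 \end{pmatrix}.
\end{equation}
Moreover,
\begin{equation}\label{eq:key}
 \beta(\partial_u)=\mathcal L_v=m,\qquad
 \gamma(\partial_v)=\mathcal L_u=\ell,\qquad
 \mathfrak H=e^{-\omega}(m\f_u+\ell\f_v).
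\end{equation}
\end{Lemma}

\begin{proof}
The last column of $\alpha$ is $\hat F^{-1}\d\f=(a\,\d u,a\,\d v,0)^T$. Since
$\alpha$ takes values in $\su$, it is trace free and
$\bar\alpha=-P_0\alpha^TP_0$. This gives \eqref{eq:alpha}. Differentiating
$\f_u=a\hat Fe_1$ and $\f_v=a\hat Fe_2$, we obtain
\begin{equation}\label{eq:second}
\begin{aligned}
 \d\f_u&=(a^{-1}\d a+\kappa)\,\f_u+\gamma\,\f_v+e^\omega\d v\,\f,\\
 \d\f_v&=\beta\,\f_u+(a^{-1}\d a-\kappa)\,\f_v+e^\omega\d u\,\f .
\end{aligned}
\end{equation}
Hence $\f_{uv}=\f_{vu}$ says that
\begin{equation}\label{eq:torsion}
 \beta(\partial_u)=\tfrac12\omega_v+\mathcal L_v+\kappa(\partial_v),\qquad
 \gamma(\partial_v)=\tfrac12\omega_u+\mathcal L_u-\kappa(\partial_u).
\end{equation}
The imaginary parts give $\beta(\partial_u)=\mathcal L_v$ and
$\gamma(\partial_v)=\mathcal L_u$, and therefore
\[
 \f_{uv}=\mathcal L_v\f_u+\mathcal L_u\f_v+e^\omega\f .
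\]
The first two terms lie in $N$ and the third is orthogonal to $N$. Thus
$\mathfrak H=e^{-\omega}(\mathcal L_v\f_u+\mathcal L_u\f_v)$, and
\eqref{eq:gram} yields $\ell=\mathcal L_u$ and $m=\mathcal L_v$.
\end{proof}

In particular $\d\mathcal L=L$. In \cite{DK} this relation is the definition of
$\mathcal L$, so $\hat F$ is the normalized frame of that paper.

\section{A family of connections}
In this section we insert the spectral parameter and find the curvature of the
resulting connections, for an arbitrary timelike Lagrangian surface.

Let $E_{jk}$ be the matrix units. For $\lambda\in\C^\times$ put
$\alpha^\lambda=\lambda^{-1}\alpha_{-1}+\alpha_0+\lambda\alpha_1$, where
$\alpha_0=\di(\kappa,-\kappa,0)$ and
\[
 \alpha_{-1}=\gamma E_{21}+(aE_{13}+\bar aE_{32})\,\d u,\qquad
 \alpha_{1}=\beta E_{12}+(aE_{23}+\bar aE_{31})\,\d v .
\]
This form equals $\alpha$ for $\lambda=1$, and it is $\su$-valued for real
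$\lambda$.

\begin{Proposition}\label{prp:curv}
The curvature $\d\alpha^\lambda+\alpha^\lambda\wedge\alpha^\lambda$ of
$\d+\alpha^\lambda$ equals
\begin{equation}\label{eq:curv}
 \left\{(\lambda^2-\lambda^{-1})\,m\,(aE_{13}-\bar aE_{32})
 +(\lambda-\lambda^{-2})\,\ell\,(aE_{23}-\bar aE_{31})\right\}\d u\wedge\d v .
\end{equation}
\end{Proposition}

\begin{proof}
Give $E_{jk}$ the degree $k-j$ modulo $3$. Degrees add under multiplication,
and $\alpha_n$ has degree $n$. So if we write the curvature as
$\sum_{n=-2}^2\lambda^n\Theta_n$, then $\Theta_n$ has degree $n$. The sum
vanishes for $\lambda=1$, because $\alpha=\hat F^{-1}\d\hat F$. Sorting by degree
gives $\Theta_0=0$, $\Theta_{-1}=-\Theta_2$ and $\Theta_1=-\Theta_{-2}$.
Finally,
\begin{align*}
 \Theta_2&=\alpha_1\wedge\alpha_1=(aE_{13}-\bar aE_{32})\,\beta\wedge\d v,\\
 \Theta_{-2}&=\alpha_{-1}\wedge\alpha_{-1}
 =(aE_{23}-\bar aE_{31})\,\gamma\wedge\d u,
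\end{align*}
where $\beta\wedge\d v=m\,\d u\wedge\d v$ and
$\gamma\wedge\d u=-\ell\,\d u\wedge\d v$ by \eqref{eq:key}.
\end{proof}

\begin{Remark}
The remaining coefficients of $\alpha$ are needed only for comparison with
\cite{DK}, where they are expressed by $Q=\langle\f_{uuu},\f\rangle$ and
$R=\langle\f_{vvv},\f\rangle$. By \eqref{eq:second} we have
$\langle\f_{uu},\f\rangle=0$, hence
$Q=-\langle\f_{uu},\f_u\rangle=-e^\omega\gamma(\partial_u)$. In the same way
$R=-e^\omega\beta(\partial_v)$. Together with the real parts of
\eqref{eq:torsion}, this gives
\[
 \kappa=\tfrac12(\omega_u\d u-\omega_v\d v),\quad
 \beta=m\,\d u-Re^{-\omega}\d v,\quad
 \gamma=-Qe^{-\omega}\d u+\ell\,\d v .
\]
Thus $\alpha^\lambda$ is exactly the family of \cite[Sections 2.2 and 5.4]{DK}.
\end{Remark}

\section{Gauss maps and the characterization of minimality}
In this section we recall the normalized Gauss maps and their target spaces,
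and then prove the theorem.

\subsection{The target spaces}
Put $\epsilon=e^{\pi\sqrt{-1}/3}$, $S=\di(\epsilon^2,\epsilon^4,-1)$ and
$P_1=SP_0$. Consider the automorphisms
\[
 \hat\sigma(A)=P_1(A^T)^{-1}P_1^{-1},\qquad
 \hat\tau(A)=P_0(\bar A^T)^{-1}P_0
\]
of $\SL$, whose differentials we denote by the same letters. The involution
$\hat\tau$ has the fixed group $\SU$. Since $P_0^2=\id$, we have
$\hat\sigma\hat\tau(A)=S\bar AS^{-1}$, and in particular
\begin{equation}\label{eq:conj}
 \hat\sigma(X)=S\bar XS^{-1}\qquad\text{for }X\in\su .
\end{equation}
Let $FL_1$, $FL_2$ and $FL_3$ be the $\SU$-orbits of
\[
 o_1=(e_3,\R^3),\qquad o_2=(e_3,\C e_1,\C e_2),\qquad o_3=P_1,
\]
where the last action is $A\cdot P_1=AP_1A^T$. The next lemma says that they
are \emph{quasi $6$-symmetric spaces} in the sense of \cite[Section 5.2]{DK}.
It serves only to make sense of the definition that follows it.

\begin{Lemma}
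The automorphism $\hat\sigma$ has order $6$, satisfies
$\hat\sigma\hat\tau\hat\sigma=\hat\tau$, and has the fixed group
$\{\di(t,t^{-1},1)\mid t\in\C^\times\}$. Moreover, $FL_j=\SU/\SO$ for $j=1,2,3$.
\end{Lemma}

\begin{proof}
As $\bar S=S^{-1}$, the map $\hat\sigma\hat\tau$ is an involution, which is the
stated relation. The square $\hat\sigma^2$ is conjugation by
$S^2=\di(\epsilon^4,\epsilon^2,1)$, so it has order $3$ and fixes only diagonal
matrices. On these, $\hat\sigma$ is the involution
$\di(x,y,z)\mapsto\di(y^{-1},x^{-1},z^{-1})$. This gives the order and the
fixed group.

The group $\SO$ fixes each $o_j$. Conversely, let $A\in\SU$. If $A$ fixes
$o_3$, then $\hat\sigma(A)=A$, so $A$ fixes $o_2$. If $A$ fixes $o_1$, then it
permutes the two null lines of $\R e_1\oplus\R e_2$. Exchanging them would force
$\det A=-1$, so again $A$ fixes $o_2$. If $A$ fixes $o_2$, then
$A=\di(t,\bar t^{\,-1},1)$, and $t$ is real because $\det A=1$.
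\end{proof}

We have $\su=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the Lie
algebra of $\SO$ and $\mathfrak p=\{X\in\su\mid X_{11}=X_{22}\}$. The
complexifications of both summands are $\hat\sigma$-invariant. We write
$\alpha_{\mathfrak p}=\alpha^u_{\mathfrak p}+\alpha^v_{\mathfrak p}$ for the
$\mathfrak p$-part of $\alpha$, split into its $\d u$- and $\d v$-terms.

\begin{Definition}
The maps $g_j=\hat F\cdot o_j:M\to FL_j$ are the \emph{normalized Gauss maps}
of $f$. The map $g_j$ is \emph{Lorentz primitive harmonic} if the Maurer-Cartan
form $\alpha$ of its frame $\hat F$ satisfies
\begin{equation}\label{eq:prim}
 \hat\sigma(\alpha^u_{\mathfrak p})=\epsilon^{-1}\alpha^u_{\mathfrak p},\qquad
 \hat\sigma(\alpha^v_{\mathfrak p})=\epsilon\,\alpha^v_{\mathfrak p}.
\end{equation}
\end{Definition}

Another frame of $g_j$ changes $\alpha_{\mathfrak p}$ by conjugation with a map
into $\SO$. Since $\hat\sigma$ fixes $\SO$, this does not affect
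\eqref{eq:prim}.

\subsection{The Ruh-Vilms type theorem}
We can now prove \cite[Theorem 5.7]{DK}.

\begin{Theorem}[Dorfmeister-Kobayashi]\label{thm:main}
For a timelike Lagrangian surface $f:M\to\CH$, the following four conditions
are equivalent:
\begin{enumerate}
\item The surface $f$ is minimal.
\item Its mean curvature $1$-form $L$ is zero.
\item The connection $\d+\alpha^\lambda$ is flat for every
$\lambda\in\C^\times$.
\item Each normalized Gauss map $g_j:M\to FL_j$ $(j=1,2,3)$ is Lorentz
primitive harmonic.
\end{enumerate}
In $(3)$ it suffices to require flatness for one $\lambda$ with
$\lambda^3\ne1$.
\end{Theorem}

\begin{proof}
The last formula in \eqref{eq:key} gives $(1)\Leftrightarrow(2)$.

The curvature \eqref{eq:curv} vanishes for all $\lambda$ if $\ell=m=0$. If it
vanishes for one $\lambda$ with $\lambda^3\neq1$, then $\ell=m=0$, since $a$ has
no zeros. This gives $(2)\Leftrightarrow(3)$ and the last assertion.

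Finally, $\alpha_{\mathfrak p}$ is the off-diagonal part of \eqref{eq:alpha}.
Since $\beta,\gamma$ are purely imaginary and $\epsilon^3=-1$, formula
\eqref{eq:conj} gives
\[
 \hat\sigma(\alpha_{\mathfrak p})=
 \begin{pmatrix}
 0&\epsilon\beta&\epsilon^{-1}\bar a\,\d u\\
 \epsilon^{-1}\gamma&0&\epsilon\,\bar a\,\d v\\
 \epsilon\,a\,\d v&\epsilon^{-1}a\,\d u&0
 \end{pmatrix}.
\]
So \eqref{eq:prim} holds exactly when $\beta(\partial_u)=\gamma(\partial_v)=0$
and $a$ is real. By \eqref{eq:key}, the first condition means $L=0$. It implies
the second, because $\d\mathcal L=L=0$ and $\mathcal L(p_0)=0$ give
$a=e^{\omega/2}$. Hence $(2)\Leftrightarrow(4)$.
\end{proof}

\begin{Remark}
Two conventions of \cite{DK} have been made precise above.
\begin{enumerate}
\item The constant of integration in $\mathcal L$ matters for condition $(4)$,
and only for that condition. For a minimal surface, replacing $(\f,\mathcal L)$
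by $(e^{\sqrt{-1}\theta}\f,\ \mathcal L+\frac32\sqrt{-1}\,\theta)$ with
$\theta\in\R$ keeps $\hat F$ in $\SU$, but keeps $a$ real only if
$e^{3\sqrt{-1}\theta}=1$. In \cite{DK} it is understood that $\mathcal L=0$ when
$L=0$, and \eqref{eq:angle} ensures this. A corresponding choice of lift is made
in \cite[Proposition 2]{McIn}.
\item In \cite{DK} the space $FL_2=\SU/\SO$ is described by flags. We have
recorded both null lines in $o_2$, because $e_3$ and the flag
$\C e_3\subset\C e_3\oplus\C e_1$ are also fixed by the matrices
$\id+\sqrt{-1}\,tE_{12}$, $t\in\R$. The map to $\SU/\SO$ with which the theorem
is concerned is the same.
\end{enumerate}
\end{Remark}

\begin{thebibliography}{99}
\bibitem{Black} M.~Black, \emph{Harmonic maps into homogeneous spaces},
Pitman Res. Notes Math. Ser. 255, Longman, 1991.

\bibitem{BP} F.~E.~Burstall and F.~Pedit, \emph{Harmonic maps via
Adler-Kostant-Symes theory}, in: Harmonic maps and integrable systems,
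Aspects Math. E23, Vieweg, 1994, 221--272.

\bibitem{Dong} Y.~Dong, \emph{On indefinite special Lagrangian submanifolds in
indefinite complex Euclidean spaces}, arXiv:0805.2718.

\bibitem{DFKW} J.~F.~Dorfmeister, W.~Freyn, S.-P.~Kobayashi and E.~Wang,
\emph{Survey on real forms of the complex $A_2^{(2)}$-Toda equation and surface
theory}, arXiv:1902.01558.

\bibitem{DHK} J.~F.~Dorfmeister, R.~Hildebrand and S.-P.~Kobayashi,
\emph{Half-dimensional immersions into the para-complex projective space and
Ruh-Vilms type theorems}, arXiv:2405.11771.

\bibitem{DK} J.~F.~Dorfmeister and S.-P.~Kobayashi, \emph{Timelike minimal
Lagrangian surfaces in the indefinite complex hyperbolic two-space},
Ann. Mat. Pura Appl. \textbf{200} (2021), 521--546. Numbering as in
arXiv:1909.04818.

\bibitem{DKM} J.~F.~Dorfmeister, S.-P.~Kobayashi and H.~Ma, \emph{Ruh-Vilms
theorems for minimal surfaces without complex points and minimal Lagrangian
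surfaces in $\mathbb CP^2$}, Math. Z. \textbf{296} (2020), 1751--1775.
Numbering as in arXiv:1909.03207.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, Jr., \emph{Calibrated geometries},
Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HR} F.~H\'elein and P.~Romon, \emph{Hamiltonian stationary tori in the
complex projective plane}, arXiv:math/0310095.

\bibitem{McIn} I.~McIntosh, \emph{Special Lagrangian cones in $\mathbb C^3$ and
primitive harmonic maps}, J. London Math. Soc. (2) \textbf{67} (2003), 769--789.
Numbering as in arXiv:math/0201157.

\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to
relativity}, Academic Press, 1983.

\bibitem{RV} E.~A.~Ruh and J.~Vilms, \emph{The tension field of the Gauss map},
Trans. Amer. Math. Soc. \textbf{149} (1970), 569--573.
\end{thebibliography}
\end{document}
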